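\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor={black},citecolor={black},urlcolor={black}]{hyperref}
\usepackage[margin=2.6cm,bmargin=3cm,tmargin=3cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\CE}{\mathsf{CE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\;\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
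\numberwithin{equation}{section}

\title[Locality in discrete optimal transport]{A direct proof of locality for geodesics in discrete optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Erbar, Maas, and Wirth proved that if a subset $\Y$ of a finite reversible Markov chain has the retraction property, then any two probability measures on $\Y$ are joined by a geodesic of the discrete transport metric that stays supported in $\Y$. Their proof goes through a duality theorem for discrete Hamilton--Jacobi equations. We give an elementary proof without duality: pushing a curve forward by the retraction does not increase its action. The same inequality shows that \emph{every} geodesic between such measures is supported in $\Y$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The probability measures on the state space $\X$ of a finite reversible Markov chain carry a dynamical transport metric $\W$, introduced in \cite{CHLZ12,Ma11,Mie11}. It is defined by minimising an action over solutions of a discrete continuity equation. Convexity of the entropy along its geodesics is the basis of a notion of Ricci curvature for Markov chains \cite{ErMa12,Mie13}, so one would like to know where these geodesics put their mass.

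Following Erbar, Maas, and Wirth \cite{EMW19}, we call $\Y\subseteq\X$ \emph{weakly local} if any two measures supported in $\Y$ are joined by some geodesic supported in $\Y$, and \emph{strongly local} if all geodesics joining them are supported in $\Y$. Neither property is automatic: for the logarithmic mean, both fail for an edge of a triangle \cite[Theorem 6.3]{EMW19}. The main theorem of that paper, \cite[Theorem 4.11]{EMW19}, states that $\Y$ is weakly local whenever it has the \emph{retraction property}. This means that there is a map $T\colon\X\to\Y$ which fixes $\Y$ and does not increase jump rates, in the sense of Definition \ref{def:retraction}.

The proof in \cite{EMW19}, which is the only one we know of, works with the dual problem. First, $\frac12\W^2$ is written as a supremum over subsolutions of a discrete Hamilton--Jacobi equation. This formula, due to Gangbo, Li, and Mou for symmetric rates \cite{GLM19}, accounts for most of the work. It is derived from the Fenchel--Rockafellar theorem in a space of curves, and one of the Legendre transforms is identified by a two-parameter regularisation. Subsolutions on $\Y$ are then extended to $\X$, and the formula is applied on both spaces.

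\medskip

In this note we show that the dual problem can be dispensed with. Take an optimal curve in $\PX$ whose endpoints are supported in $\Y$. Add up its mass over each fibre of $T$, and add up its flux between each pair of fibres. The result is a curve on $\Y$ with the same endpoints, and an inequality between finite sums shows that its action is no larger. It is therefore optimal too, which is the theorem (Theorem \ref{thm:weak}). The only background result we use is the existence of optimal curves, which is also used in \cite{EMW19}.

The argument gives more. The push-forward saves the whole cost of the flux inside the fibres, so an optimal curve has no such flux. But every edge leaving $\Y$ lies inside a fibre. Hence the retraction property implies \emph{strong} locality (Theorem \ref{thm:strong}). In \cite{EMW19} this was obtained only when the rest of the graph is a ``dead end'', attached to $\Y$ at a single vertex.

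\medskip

Two ingredients of our proof are already present in \cite{EMW19}. For dead ends, the proof of \cite[Theorem 5.5]{EMW19} moves all outside mass to the attaching vertex. This is our construction in a case where no two edges are merged. Moreover, the way we combine the retraction property with concavity, homogeneity, and monotonicity of the mean is taken from the proof of the extension result \cite[Theorem 4.10]{EMW19}, of which Proposition \ref{prop:push} is the primal counterpart. Our contribution is to apply this estimate directly to the action and to keep the remainder term.

The convex formulation of the action comes from \cite{ErMa12}, following \cite{DNS09}. Related comparisons of $\W$ with the distance of a smaller chain appear in \cite[Section 3]{Ma11} for the two-point space, and in \cite[Appendix A]{GKMS18} for quotients by group actions. For a variant of $\W$ that allows creation of mass, weak locality was recently shown to fail \cite{MWX26}.

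\subsection*{Structure of the paper}
Section \ref{sec:distance} fixes the setting. Section \ref{sec:weak} contains the proof of weak locality, and Section \ref{sec:strong} upgrades it to strong locality. Appendix \ref{sec:appendix} does not concern locality. It verifies the standard facts about $\W$ for general means, since the usual reference assumes that the mean vanishes at the boundary.

\section{The discrete transport distance}
\label{sec:distance}

We work in the setting of \cite{EMW19}. A \emph{Markov triple} $(\X,Q,\pi)$ consists of a finite set $\X$, irreducible transition rates $Q\colon\X\times\X\to\R_+$ with $Q(x,x)=0$, and a strictly positive probability measure $\pi$ satisfying $\pi(x)Q(x,x')=\pi(x')Q(x',x)$. We call $(x,x')$ an \emph{edge} if $Q(x,x')>0$, or equivalently $Q(x',x)>0$. The set of probability measures on $\X$ is denoted by $\PX$.

We also fix an \emph{admissible mean} $\Lambda\colon\R_+^2\to\R_+$. Thus $\Lambda$ is continuous, smooth on $(0,\infty)^2$, symmetric, concave, positively $1$-homogeneous, and non-decreasing in each variable, and $\Lambda(1,1)=1$.

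\begin{definition}[Continuity equation]
For $\mu^0,\mu^1\in\PX$, let $\CE(\mu^0,\mu^1)$ be the set of pairs $(\mu,V)$, where $\mu\colon[0,1]\to\PX$ is a continuous curve from $\mu^0$ to $\mu^1$ and $V\colon[0,1]\to\R^{\X\times\X}$ is integrable, such that in the sense of distributions
\begin{align}\label{eq:ce}
 \ddt\mu_t(x)+\frac12\sum_{x'\in\X}\big(V_t(x,x')-V_t(x',x)\big)=0
 \qquad\text{for all }x\in\X\;.
\end{align}
\end{definition}

When \eqref{eq:ce} is summed over $x$ in a set $S\subseteq\X$, the terms with $x'\in S$ cancel, so that
\begin{align}\label{eq:ce-set}
 \ddt\mu_t(S)+\frac12\sum_{x\in S,\ x'\notin S}\big(V_t(x,x')-V_t(x',x)\big)=0\;.
\end{align}

For $a,b\geq0$ and $w\in\R$ we put
\begin{align}\label{eq:A}
 A(a,b,w):=\frac{w^2}{\Lambda(a,b)}=\sup_{r\in\R}\big\{2rw-r^2\Lambda(a,b)\big\}\;,
\end{align}
where $0/0=0$, and $w^2/0=+\infty$ if $w\neq0$. For $\mu\in\PX$ and $V\in\R^{\X\times\X}$, the \emph{cost} of a pair $(x,x')$ and the \emph{action} are
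\begin{align*}
 c_{\mu,V}(x,x')&:=A\big(\mu(x)Q(x,x'),\,\mu(x')Q(x',x),\,V(x,x')\big)\;,\\
 \A(\mu,V)&:=\frac12\sum_{x,x'\in\X}c_{\mu,V}(x,x')\;.
\end{align*}
Note that $c_{\mu,V}(x,x')=0$ if and only if $V(x,x')=0$. Since $\Lambda(0,0)=0$, finiteness of the action forces $V$ to vanish off the edges.

\begin{definition}[Discrete transport distance]
For $\mu^0,\mu^1\in\PX$ we set
\begin{align*}
 \W(\mu^0,\mu^1)^2:=\inf\bigg\{\int_0^1\A(\mu_t,V_t)\dd t\ :\ (\mu,V)\in\CE(\mu^0,\mu^1)\bigg\}\;.
\end{align*}
A pair attaining the infimum is called \emph{optimal}. A \emph{geodesic} is a curve $(\mu_t)_{t\in[0,1]}$ with $\W(\mu_s,\mu_t)=|t-s|\,\W(\mu_0,\mu_1)$ for all $s,t\in[0,1]$.
\end{definition}

As in \cite{EMW19}, we start from the following standard fact; see \cite[Theorem 3.2]{ErMa12} or Appendix \ref{sec:appendix}.

\begin{proposition}[Optimal pairs]\label{prop:standard}
The distance $\W$ is a finite metric, and each set $\CE(\mu^0,\mu^1)$ contains an optimal pair. If $(\mu,V)$ is optimal, then $(\mu_t)_t$ is a geodesic.
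\end{proposition}

\begin{remark}\label{rem:convention}
Formula \eqref{eq:A} follows the convention of \cite{ErMa12}. In \cite{EMW19}, $A(a,b,w)$ is set to $+\infty$ whenever $ab=0$ and $w\neq0$. This is the same function if $\Lambda(0,1)=0$, as for the logarithmic mean. For every admissible mean it gives the same distance, and hence the same geodesics; see Appendix \ref{sec:appendix}.
\end{remark}

\section{Weak locality of retracts}
\label{sec:weak}

In this section we prove the theorem of Erbar, Maas, and Wirth. We begin with its hypothesis, \cite[Definition 4.1]{EMW19}. A set $\Y\subseteq\X$ is \emph{connected} if the restriction of $Q$ to $\Y\times\Y$ is irreducible. The restricted rates then define a Markov triple on $\Y$, whose transport distance we denote by $\W_\Y$.

\begin{definition}[Retraction property]\label{def:retraction}
Let $\Y\subseteq\X$ be connected. A map $T\colon\X\to\Y$, with fibres $\X_y:=T^{-1}(y)$, is a \emph{retraction} if
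\begin{enumerate}
\item[(R1)] $T(y)=y$ for every $y\in\Y$;
\item[(R2)] $\sum_{x'\in\X_{y'}}Q(x,x')\leq Q(y,y')$ whenever $y,y'\in\Y$ are distinct and $x\in\X_y$.
\end{enumerate}
If a retraction exists, $\Y$ is said to have the \emph{retraction property}.
\end{definition}

The first step is the observation that merging edges does not increase their total cost.

\begin{lemma}\label{lem:merge}
Consider finitely many $a_i,b_i\geq0$ and $w_i\in\R$. If $\sum_ia_i\leq a$ and $\sum_ib_i\leq b$, then
\begin{align*}
 A\Big(a,b,\sum_iw_i\Big)\leq\sum_iA(a_i,b_i,w_i)\;.
\end{align*}
\end{lemma}

\begin{proof}
Being concave and $1$-homogeneous, $\Lambda$ is superadditive. It is also monotone, so $\Lambda(a,b)\geq\sum_i\Lambda(a_i,b_i)$. Hence, for every $r\in\R$,
\begin{align*}
 2r\sum_iw_i-r^2\Lambda(a,b)\leq\sum_i\big(2rw_i-r^2\Lambda(a_i,b_i)\big)\leq\sum_iA(a_i,b_i,w_i)\;.
\end{align*}
Now take the supremum over $r$ and use \eqref{eq:A}.
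\end{proof}

Let $T$ be a retraction onto $\Y$. For $\mu\in\PX$ and $V\in\R^{\X\times\X}$ we define the push-forwards $\bar\mu\in\PX$ and $\bar V\in\R^{\X\times\X}$ by
\begin{align*}
 \bar\mu(y):=\mu(\X_y)\quad(y\in\Y)\;,\qquad
 \bar V(y,y'):=\sum_{x\in\X_y,\ x'\in\X_{y'}}V(x,x')\quad(y,y'\in\Y,\ y\neq y')\;,
\end{align*}
all other entries being zero. By (R1), $\bar\mu=\mu$ if $\mu$ is supported in $\Y$.

\begin{proposition}[Push-forward by a retraction]\label{prop:push}
If $(\mu,V)\in\CE(\mu^0,\mu^1)$, then $(\bar\mu,\bar V)\in\CE(\bar\mu^0,\bar\mu^1)$. Moreover, for all $\mu\in\PX$ and $V\in\R^{\X\times\X}$,
\begin{align}\label{eq:key}
 \A(\bar\mu,\bar V)\leq\frac12\sum_{x,x':\,T(x)\neq T(x')}c_{\mu,V}(x,x')\leq\A(\mu,V)\;.
\end{align}
\end{proposition}

\begin{proof}
The continuity equation for $(\bar\mu,\bar V)$ at $y\in\Y$ is \eqref{eq:ce-set} with $S=\X_y$. At points outside $\Y$, all of its terms vanish.

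To prove \eqref{eq:key}, fix distinct $y,y'\in\Y$, and let the following sums run over $(x,x')\in\X_y\times\X_{y'}$. By (R2),
\begin{align*}
 \sum\mu(x)Q(x,x')\leq\bar\mu(y)Q(y,y')
 \qquad\text{and}\qquad
 \sum\mu(x')Q(x',x)\leq\bar\mu(y')Q(y',y)\;.
\end{align*}
Lemma \ref{lem:merge} therefore gives $c_{\bar\mu,\bar V}(y,y')\leq\sum c_{\mu,V}(x,x')$. Summing over all distinct $y,y'\in\Y$ yields \eqref{eq:key}, because $\bar V$, and hence $c_{\bar\mu,\bar V}$, vanishes on all other pairs.
\end{proof}

We now obtain \cite[Theorem 4.11]{EMW19}, together with the equality of distances that its original proof provides.

\begin{theorem}[Weak locality]\label{thm:weak}
Let $\Y\subseteq\X$ have the retraction property, and let $\mu^0,\mu^1\in\PX$ be supported in $\Y$. Then some geodesic $(\mu_t)_{t\in[0,1]}$ from $\mu^0$ to $\mu^1$ in $(\PX,\W)$ is supported in $\Y$ for all $t\in[0,1]$. Moreover, $\W(\mu^0,\mu^1)=\W_\Y(\mu^0,\mu^1)$, so every $\W_\Y$-geodesic is a $\W$-geodesic.
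\end{theorem}

\begin{proof}
Let $(\mu,V)\in\CE(\mu^0,\mu^1)$ be optimal. By Proposition \ref{prop:push}, $(\bar\mu,\bar V)$ also belongs to $\CE(\mu^0,\mu^1)$, and its action is no larger. It is therefore optimal, and $(\bar\mu_t)_t$ is a geodesic supported in $\Y$.

The distance $\W_\Y$ is obtained by minimising the same action over those pairs whose components vanish outside $\Y$ and $\Y\times\Y$, respectively. As $(\bar\mu,\bar V)$ is such a pair, the two distances agree.
\end{proof}

\section{Optimal transport never leaves a retract}
\label{sec:strong}

So far we have not used the middle term in \eqref{eq:key}. It leads to the following stronger result.

\begin{theorem}[Strong locality]\label{thm:strong}
Let $\Y\subseteq\X$ have the retraction property, and let $\mu^0,\mu^1\in\PX$ be supported in $\Y$. Then every geodesic from $\mu^0$ to $\mu^1$ in $(\PX,\W)$ is supported in $\Y$ at all times.
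\end{theorem}

\begin{proof}
We first show that every edge $(y,x)$ with $y\in\Y$ and $x\notin\Y$ satisfies $T(x)=y$. If $y':=T(x)$ were different from $y$, then, as $x$ and $y'$ are distinct points of $\X_{y'}$, condition (R2) at the point $y\in\X_y$ would give $Q(y,x)+Q(y,y')\leq Q(y,y')$. This contradicts $Q(y,x)>0$.

Now let $(\mu,V)\in\CE(\mu^0,\mu^1)$ be optimal. Then $(\bar\mu,\bar V)$ is optimal as well, so for a.e.\ $t$ the three terms in \eqref{eq:key}, evaluated at $(\mu_t,V_t)$, are finite and equal. For these $t$ we have $V_t(x,x')=0$ whenever $T(x)=T(x')$, and $V_t$ vanishes off the edges. By the first paragraph, $V_t(y,x)=V_t(x,y)=0$ for all $y\in\Y$ and $x\notin\Y$. Equation \eqref{eq:ce-set} with $S=\Y$ shows that $\mu_t(\Y)=1$ for all $t$.

Finally, let $(\gamma_t)_t$ be any geodesic from $\mu^0$ to $\mu^1$, let $\tau\in(0,1)$, and put $d:=\W(\mu^0,\mu^1)$. Running a pair over a time interval of length $\tau$, that is, passing to $(\mu_{t/\tau},\tau^{-1}V_{t/\tau})$, preserves \eqref{eq:ce} and divides the integrated action by $\tau$. Run an optimal pair from $\mu^0$ to $\gamma_\tau$ over $[0,\tau]$, followed by one from $\gamma_\tau$ to $\mu^1$ over $[\tau,1]$. The resulting pair has integrated action
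\begin{align*}
 \frac{(\tau d)^2}{\tau}+\frac{((1-\tau)d)^2}{1-\tau}=d^2\;.
\end{align*}
It is thus optimal and passes through $\gamma_\tau$, so $\gamma_\tau(\Y)=1$.
\end{proof}

\begin{example}
The retraction property is verified in \cite[Examples 4.5--4.9]{EMW19} for hyperrectangles in $\Z^d$, arcs containing at most half of the vertices of a cycle, and cells of the honeycomb lattice (all with unit rates), as well as for subtrees of trees. By Theorem \ref{thm:strong}, all these sets are strongly local. Collapsing a dead end to its attaching vertex is also a retraction, so the theorem contains \cite[Theorem 5.5]{EMW19}.
\end{example}

\appendix

\section{Standard facts for general means}
\label{sec:appendix}

In \cite{ErMa12} it is assumed that $\Lambda(0,1)=0$, which excludes, for instance, the arithmetic mean. For completeness we give the routine arguments that cover all admissible means. We assume $|\X|\geq2$, abbreviate \eqref{eq:ce} as $\dot\mu+\nabla\cdot V=0$, and write $\nu^{[\eps]}:=(1-\eps)\nu+\eps\pi$ for $\nu\in\PX$ and $\eps\in[0,1]$.

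\begin{proof}[Proof of Proposition \ref{prop:standard}]
Since $\Lambda(a,b)\leq\max\{a,b\}$, we have
\begin{align}\label{eq:coercive}
 \A(\mu,V)\geq\frac{1}{2\max Q}\sum_{x,x'}V(x,x')^2\;,
\end{align}
so $\W$ separates points. Symmetry follows by reversing time. The triangle inequality follows by concatenating pairs over $[0,\tau]$ and $[\tau,1]$ and optimising in $\tau$.

Given $\nu\in\PX$, irreducibility provides $U\in\R^{\X\times\X}$ that vanishes off the edges and solves $\nabla\cdot U=\nu-\pi$. For $\eps\in(0,1]$, the pair $(\nu^{[\eps t^2]},2\eps tU)_t$ lies in $\CE(\nu,\nu^{[\eps]})$. Since $\nu^{[\eps t^2]}\geq\eps t^2\pi$, it yields
\begin{align}\label{eq:interior}
 \W(\nu,\nu^{[\eps]})^2\leq2\eps\sum_{(x,x')\text{ edge}}\frac{U(x,x')^2}{\pi(x)Q(x,x')}\;.
\end{align}
Taking $\eps=1$ shows that $\W$ is finite.

A pair in $\CE(\mu^0,\mu^1)$ is determined by $V$, through $\mu_t=\mu^0-\int_0^t\nabla\cdot V_s\dd s$. The admissible $V\in L^2((0,1);\R^{\X\times\X})$ form a closed convex set. By \eqref{eq:A}, $A$ is convex and lower semicontinuous. The integrated action is therefore convex in $V$, lower semicontinuous by Fatou's lemma, and coercive by \eqref{eq:coercive}. Hence it attains its minimum.

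Let $(\mu,V)$ be optimal and $d:=\W(\mu_0,\mu_1)$. Cut $[0,1]$ at $s<t$ into three intervals of lengths $\tau_i$. Let $E_i$ be the action integrated over the $i$-th interval, and $d_i$ the distance between the measures at its ends. By rescaling and the Cauchy--Schwarz inequality,
\begin{align*}
 d\leq\sum_id_i\leq\sum_i\sqrt{\tau_iE_i}\leq\Big(\sum_iE_i\Big)^{1/2}=d\;.
\end{align*}
Equality throughout forces $E_i=\tau_id^2$ and $d_i=\tau_id$. In particular, $\W(\mu_s,\mu_t)=(t-s)d$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:convention}]
Let $\W'\geq\W$ be the distance defined with the convention of \cite{EMW19}. It is symmetric and satisfies the triangle inequality, for the same reasons as $\W$. The two actions agree at strictly positive measures, so \eqref{eq:interior} also holds for $\W'$. If $(\mu,V)$ is optimal for $\W$, then $(\mu_t^{[\eps]},(1-\eps)V_t)_t$ solves \eqref{eq:ce} with strictly positive measures, and by convexity its action is at most that of $(\mu,V)$. Hence $\W'(\mu_0,\mu_1)\leq\W(\mu_0,\mu_1)+O(\sqrt\eps)$, and letting $\eps\to0$ gives $\W'=\W$.
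\end{proof}

\end{document}
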